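# The degree-diameter problem for solvable and nilpotent Cayley graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** If a group lies in a given variety, then its Cayley graph on $d$ generators with diameter $k$ is no larger than the ball of radius $k$ in the free group of that variety. We prove that this bound is attained, up to a subexponential factor in $k$, by solvable groups of derived length at most $s$, for every $s\ge2$ and $d\ge2$. This determines the exponential growth rate of the largest Cayley graphs in each of these varieties. In the directed case metabelian groups already give $d^{k-o(k)}$ vertices, matching the exponent of the Moore bound for arbitrary digraphs. The graphs have linear-time routing algorithms. For nilpotent groups of class $c\ge 2$ the bound is missed by a power of $k$. We find the asymptotic form of the optimum in the undirected case, with its exact constant for two generators.

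## Introduction

The degree-diameter problem asks for the largest graph with a given maximum degree and diameter. Dougherty and Faber [9] proposed studying it for Cayley graphs one variety of groups at a time. Every group on $d$ generators in a variety is a quotient of the free group of that variety. The ball of radius $k$ in this free group therefore bounds the size of any such Cayley graph of diameter $k$. For the variety of all groups this is the Moore bound. The question is how nearly a finite quotient can reach the bound.

For Abelian groups, Dougherty and Faber reduced the question to lattice coverings by cross-polytopes and simplices. The three-dimensional coverings they conjectured to be best have now been proved so by Lian and Xue [15] and by Xue [21]. The present paper treats the solvable varieties, where the balls grow exponentially, and the nilpotent varieties. The solvable case includes the semidirect products of cyclic groups, which have supplied many of the record graphs found by computer [8].

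The difficulty is that nearly all the information in a word has to survive in a finite group, while every element of that group has to be reachable. One cannot simply choose a random quotient of the right size, because the kernel must be normal.

We use groups resembling a wreath product with a long cycle. A path goes around the cycle a bounded number of times, writing a short word into each block of sites that it passes. Between circuits it can change its position at negligible cost. These changes of position supply the randomness that is missing from the choice of quotient.

## Solvable groups

Let $F$ be the free group on $g_1,\dots,g_d$, where $d\ge2$. In the undirected case all words are *allowed*. In the directed case only words without inverse letters are allowed.

Let $\mathfrak V$ be a variety containing all Abelian groups, and let $H=F/N$ be its free group on $d$ generators. We assume throughout that $H$ is torsion-free and residually finite. This holds for the solvable groups of any given derived length and for the nilpotent groups of any given class [11].

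The variety $\mathfrak{AV}$ consists of the groups having an Abelian normal subgroup with quotient in $\mathfrak V$. Its free group is $\Gamma=F/[N,N]$. Let $S_k$ be the set of elements of $\Gamma$ given by allowed words of length at most $k$. By submultiplicativity, the limit
$$\omega=\lim_{k\to\infty}|S_k|^{1/k}$$
exists. Let $n(k)$ be the largest size of a Cayley graph on $d$ generators, with diameter at most $k$, of a group in $\mathfrak{AV}$. Then $n(k)\le|S_k|$.

**Theorem 1.** *In both the undirected and the directed case,*
$$\lim_{k\to\infty}n(k)^{1/k}=\omega;\qquad\text{equivalently,}\qquad n(k)=|S_k|^{1-o(1)}.$$
*In the directed case $\omega=d$.*

**Corollary 2.** *Let $s\ge2$, and let $\omega_s$ be the growth rate of the free solvable group of derived length $s$ on $d$ generators. Among solvable groups of derived length at most $s$, the largest undirected Cayley graph on $d$ generators with diameter at most $k$ has size $\omega_s^{\,k+o(k)}$. The largest directed one has size $d^{\,k+o(k)}$.*

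Distinct self-avoiding walks in $\mathbf Z^d$ give distinct elements of the free metabelian group, so $\omega_2\ge 2d-1-O(1/d)$ by Kesten's estimate [14]. Arzhantseva, Guba, and Guyot [2] proved that $\omega_s\to2d-1$ as $s\to\infty$. Thus, for large even degree $\Delta=2d$ and $k\to\infty$, metabelian groups give at least $(\Delta-1-O(1/\Delta))^k$ vertices. The Moore bound is of order $(\Delta-1)^k$.

The closest earlier constructions we know also use wreath products. They give $k((\Delta-3)/3)^k$ vertices for undirected Cayley graphs of degree $\Delta$ [17], and $k\lfloor d/2\rfloor^k$ for directed ones [20]. Those bounds hold for small $k$ as well, but they lose an exponential factor. Outside the class of Cayley graphs, random regular graphs reach the Moore exponent for fixed degree [4]. For fixed diameter and large degree, the Moore bound is asymptotically attained by a construction of Cames van Batenburg and Korsky [5].

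Two homomorphisms $F\to\mathbf Z$ will be used throughout, the *site* $\sigma$ and the *height* $\eta$. Both factor through $H$.

- In the undirected case, $\sigma$ and $\eta$ are the exponent sums of $g_1$ and $g_2$, respectively.
- In the directed case, $\sigma(g_1)=1$, $\sigma(g_2)=-1$, and $\sigma(g_i)=0$ for $i>2$, while $\eta(g_i)=1$ for all $i$.

## Flows and bridges

This section concerns the undirected case. Write $\bar w$ for the image in $H$ of a word $w$. The *flow* of $w$ is its vector of Fox derivatives $\partial w=(\partial_1w,\dots,\partial_dw)\in\mathbf Z[H]^d$. It is defined by letting $\partial g_i$ be the $i$th unit vector and requiring $\partial(uw)=\partial u+\bar u\,\partial w$. We have
$$\bar w-1=\sum_i(\partial_iw)(\bar g_i-1).\tag{1}$$
By a theorem of Magnus, two words are equal in $\Gamma$ if and only if they have the same flow [10, 18].

Call $w$ a *bridge* if $\eta(w)\ge1$ and its flow is supported on elements of height $0,1,\dots,\eta(w)-1$. For example, $ug_2$ is a bridge if every prefix of $u$ has height between $0$ and $\eta(u)$.

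A product of bridges is a bridge, and its factors contribute to the flow at disjoint ranges of heights. Hence the flow of the product, together with the heights of the factors, determines each factor as an element of $\Gamma$: recover the first factor, remove it, and continue.

The next lemma adapts the unfolding argument of Hammersley and Welsh [13] for self-avoiding walks.

**Lemma 3.** *For every $\varepsilon>0$ there are an integer $\ell_0$ and a set $\mathcal B$ of bridges of length at most $\ell_0$, distinct in $\Gamma$, all of site $0$ and of the same height, such that $\log|\mathcal B|\ge(\log\omega-\varepsilon)\ell_0$.*

*Proof.* Represent each element of $S_j$ by a word of length at most $j$, and consider the heights of its prefixes. Cut the word where the height is greatest. Going forward, cut at the last place where the remaining heights attain their minimum, then at the last place where the remaining heights attain their maximum, and so on. Do the same going backward.

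Within each piece, the height stays between its values at the two ends. In each direction, the absolute height changes of the pieces strictly decrease from the second piece on. Their sum is at most $j$, so there are $O(\sqrt j)$ pieces.

Replace each descending piece by its inverse, append $g_2$ to every piece, and multiply the results in their original order. This gives a bridge of length at most $j+O(\sqrt j)$. Its value in $\Gamma$, together with the list of signed height changes, determines the original element of $S_j$. There are $\exp O(\sqrt j\log j)$ such lists and $O(j^2)$ possible pairs of site and height. So we obtain a set $\mathcal B_0$ of $\omega^{j-o(j)}$ bridges, distinct in $\Gamma$, with a common site and a common height.

The automorphism $\theta$ of $F$ which inverts $g_1$ and fixes the other generators induces an automorphism of $\Gamma$. It takes bridges to bridges and negates sites. Let $\mathcal B$ consist of the products $b\,\theta(b')$ with $b,b'\in\mathcal B_0$. These are distinct in $\Gamma$, have site $0$, and have length at most $2j+O(\sqrt j)$. Now take $j$ large. ∎

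## Representations which separate words

We next record these words in a vector space. The following proposition contains all that we will need about $\Gamma$, and it covers both cases.

**Proposition 4.** *For every $\varepsilon>0$ there are a homomorphism $\pi$ of $H$ onto a finite group $Q$, a finite field $\mathbf K$, a representation $V=\bigoplus_{s\in\mathbf Z}V_s$ of $H$ over $\mathbf K$, and a map $v\colon F\to V[y,y^{-1}]$ with the following properties.*

*(a) We have $wV_s=V_{s+\sigma(w)}$. Words with $\pi(w)=1$ and $\sigma(w)=0$ act trivially. The space $V_0$ is a finite-dimensional, absolutely irreducible representation of $\ker\sigma$.*

*(b) If $u\cdot\xi$ denotes $y^{\eta(u)}u\xi$, then $v(uw)=v(u)+u\cdot v(w)$.*

*(c) There is a set $\mathcal B$ of allowed words of length at most $\ell_0$, site $0$, and common height $t_0\ge1$, with $\log|\mathcal B|\ge(\log\omega-\varepsilon)\ell_0$. For every $m$, the $|\mathcal B|^m$ products of $m$ of these words have distinct values of $v$, and these values are supported on the sites $|s|\le\ell_0$.*

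*(d) There are a positive multiple $\nu$ of $|Q|$, a nonzero $\xi\in V_0$, and allowed words $a_0,a_1$ of length at most $\nu+2$, such that*
$$\pi(a_i)=1,\quad\sigma(a_i)=0,\quad\eta(a_i)=\nu,\quad v(a_0)=0,\quad v(a_1)=(1-y^\nu)\xi.$$

*Proof.* Since $F$ is free, the values $v(g_i)$ may be chosen arbitrarily, and (b) then defines $v$.

In the directed case, let $Q$ be trivial and $|\mathbf K|\ge d$. Let $V=\mathbf K[x,x^{-1}]$, with $w$ acting as $x^{\sigma(w)}$. Put $v(g_1)=-xy$ and $v(g_2)=1$, and let $v(g_3),\dots,v(g_d)$ be distinct elements of $\mathbf K\setminus\{0,1\}$.

For a nonempty allowed word $w$, the constant term in $y$ of $v(w)$ determines the first letter of $w$. By induction, allowed words of the same length have distinct values of $v$. This also shows that they are distinct in $\Gamma$, so $\omega=d$. For (c), take the words of a large length $\ell_0$, divisible by $d$, in which all letters occur equally often. For (d), take $a_0=g_1g_2$, $a_1=g_2g_1$, $\nu=2$, and $\xi=1$.

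In the undirected case, take $\mathcal B$ from Lemma 3. We claim that distinct $b,b'\in\mathcal B$ satisfy $\partial_ib\ne\partial_ib'$ for some $i\ne2$. Otherwise (1) gives $\bar b-\bar b'=f(\bar g_2-1)$, where $f=\partial_2b-\partial_2b'$. The coefficients of the right side sum to zero on each coset $h\langle\bar g_2\rangle$, so $\bar b$ and $\bar b'$ lie in the same coset. Their heights agree, so they are equal. Since $\bar g_2$ has infinite order, $f=0$. Then $b=b'$ in $\Gamma$, a contradiction.

Let $H_0$ be the kernel of $\sigma$ in $H$. For each pair $b\ne b'$ and each $i\ne 2$, write
$$\partial_ib-\partial_ib'=\sum_s\bar g_1^{\,s}f_{s,i},\qquad f_{s,i}\in\mathbf Z[H_0].$$
Select one nonzero $f_{s,i}$ for each pair, and list the selected elements as $f_1,\dots,f_q$.

Connell's theorem [7] says that the group algebra of a group with no nontrivial finite normal subgroup is a prime ring. As $H_0$ is torsion-free, there are $h_1,\dots,h_{q-1}\in H_0$ such that
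$$f=f_1h_1f_2\cdots h_{q-1}f_q\ne0.$$
By residual finiteness, choose $\pi\colon H\to Q$ injective on the support of $f$. Choose a prime $p$ dividing neither $|Q|$ nor any nonzero coefficient of $f$. The algebra $\overline{\mathbf F}_p[\pi(H_0)]$ is semisimple, so it has an irreducible representation $V_0$ in which $f$ is nonzero. Every $f_j$ is then nonzero on $V_0$. Let $V=\bigoplus_s g_1^sV_0$ be the induced representation of $H$.

Put $v(g_i)=\xi_i\in V_0$, with $\xi_2=0$, so that $v(w)=\sum_{i\ne2}\partial_iw\cdot\xi_i$. By avoiding finitely many proper subspaces of $V_0^{d-1}$, we can arrange that $\xi_1\ne0$ and that $v(b)\ne v(b')$ for each pair, even at $y=1$. All of these data are defined over some finite field $\mathbf K$.

For $b\in\mathcal B$, the vector $v(b)$ involves only $1,y,\dots,y^{t_0-1}$. So the terms of degree less than $t_0$ in $v(b_1\cdots b_m)$ determine $b_1$, and induction gives the distinctness in (c). Every prefix of such a product has site at most $\ell_0$ in absolute value, which gives the claim about supports. For (d), take $\nu=|Q|$, $a_0=g_2^\nu$, $a_1=g_1g_2^\nu g_1^{-1}$, and $\xi=\xi_1$. ∎

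## Covering a vector space by sums

Write $\operatorname{Ent}$ for Shannon entropy, with natural logarithms. The first lemma is the usual argument that irreducibility implies semistability in the sense of Harder and Narasimhan.

**Lemma 5.** *Let a group act irreducibly on an $n$-dimensional space $W$ over a finite field. Let $\phi$ be an invariant real function on the subspaces of $W$, with $\phi(W)=0$ and*
$$\phi(Z\cap Z')+\phi(Z+Z')\le\phi(Z)+\phi(Z').$$
*Then $\phi(Z)\ge\phi(0)\operatorname{codim}Z/n$ for every subspace $Z$.*

*Proof.* The function $\psi(Z)=\phi(Z)-\phi(0)\operatorname{codim}Z/n$ satisfies the same inequality and vanishes at $0$ and $W$. The subspaces minimizing $\psi$ are closed under intersection. The smallest of them is invariant, so it is $0$ or $W$. Hence the minimum is $0$. ∎

The second lemma is a second-moment estimate of the kind used for random linear hashing.

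**Lemma 6.** *Fix $D,J,b,\nu$, and $\lambda>0$. Let $\mathbf E$ be a finite field, and let $\Lambda$ be a subgroup of $\mathbf E^*$ of index at most $\nu$. For $1\le i\le J$, let $Y_i$ be uniformly distributed on a set $\mathcal Y_i\subseteq\mathbf E^D$ of size at most $b$. Suppose that every subspace $Z$ satisfies*
$$\sum_i\operatorname{Ent}(Y_i\bmod Z)\ge\lambda\operatorname{codim}Z.\tag{2}$$
*Put $T=\lceil\lambda^{-1}\log|\mathbf E|\rceil$. Then there are $c_{ij}\in\Lambda$ such that the sumset $\sum_{i\le J,\,j\le T}c_{ij}\mathcal Y_i$ has at least $|\mathbf E|^De^{-o(T)}$ elements. The error term depends only on $T$ and the fixed parameters.*

*Proof.* Let $\mathcal Z$ be the family of subspaces spanned by sets of differences $z-z'$, where $z$ and $z'$ lie in the same $\mathcal Y_i$. Then $|\mathcal Z|\le2^{Jb^2}$. Let $z=(z_{ij})$ be an array of independent entries, with $z_{ij}$ distributed as $Y_i$, and put
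$$p_Z(z)=\prod_{i,j}\Pr(Y_i\equiv z_{ij}\bmod Z).$$
The variable $-\log p_Z(z)$ is a sum of $JT$ independent terms in $[0,\log b]$. By (2), its mean is at least $\operatorname{codim}Z\cdot\log|\mathbf E|$. Call $z$ *typical* if
$$p_Z(z)\le|\mathbf E|^{-\operatorname{codim}Z}\exp(T^{2/3})\qquad\text{for all }Z\in\mathcal Z.$$
By Chebyshev's inequality, $z$ is typical with probability at least $1/2$ when $T$ is large.

Choose the $c_{ij}$ independently and uniformly in $\Lambda$, and put $\Phi(z)=\sum c_{ij}z_{ij}$. Suppose the entries of $z-z'$ span $Z$. Select a basis of $Z$ from among them and condition on the other multipliers. This shows that $\Phi(z)=\Phi(z')$ with probability at most $|\Lambda|^{-\dim Z}\le(2\nu/|\mathbf E|)^{\dim Z}$.

Summing over $Z$, we find for an independent copy $z'$ of $z$ that
$$\Pr\bigl(z\text{ typical},\ \Phi(z)=\Phi(z')\bigr)\le|\mathcal Z|(2\nu)^D|\mathbf E|^{-D}\exp(T^{2/3}).$$
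Fix multipliers for which this bound holds. The numbers $\Pr(z\text{ typical},\ \Phi(z)=u)$, for $u\in\mathbf E^D$, have sum at least $1/2$, and the sum of their squares is at most the same bound. The Cauchy–Schwarz inequality finishes the proof. ∎

## Covering one block of sites

Fix the data of Proposition 4, with $0<\varepsilon<\log\omega$, and put
$$n=\dim V_0,\qquad\kappa=|\pi(\ker\sigma)|,\qquad A=\lceil\nu\log_2|\mathcal B|\rceil.$$
Let $B>4\ell_0$ be a multiple of $|Q|$, and let $m$ be a large integer. We form two families of words.

Among the products of $m$ words of $\mathcal B$, at least $|\mathcal B|^m/|Q|$ have the same image in $Q$. Let $\mathcal W$ consist of all products of $\nu$ words from this collection. Its members have length at most $\ell=\nu m\ell_0$, site $0$, height $t=\nu mt_0$, and trivial image in $Q$. Moreover,
$$\frac{\log|\mathcal W|}{\ell}\longrightarrow\frac{\log|\mathcal B|}{\ell_0}\qquad(m\to\infty).\tag{3}$$

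Let $\mathcal A$ consist of all products of $t/\nu$ factors, each equal to $a_0$ or $a_1$. Its members have the same site, height, and image in $Q$ as those of $\mathcal W$. They have length at most $3t\le3\ell$. Their values of $v$ are the distinct vectors $(1-y^\nu)\sum_j\epsilon_jy^{\nu j}\xi$ with $\epsilon_j\in\{0,1\}$, all supported on site $0$. Since $t/\nu\ge m$, we have $A\log|\mathcal A|\ge\log|\mathcal W|$.

Let $\mathbf E$ be a large finite extension of $\mathbf K$. Extend scalars to $\mathbf E$ and substitute a generator $\beta$ of $\mathbf E^*$ for $y$, keeping the notation $V$, $V_s$, and $v$. From now on, $F$ acts on $V$ by the action in (b). The degree of $\beta$ over $\mathbf K$ is $[\mathbf E:\mathbf K]$, so $v$ remains injective on $\mathcal W$ and on $\mathcal A$ when $\mathbf E$ is large enough.

The powers of $a_0$ act as the scalars in $\Lambda=\langle\beta^\nu\rangle$. Each $V_s$ is irreducible under $\ker\sigma$. Put
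$$U=V_0\oplus\dots\oplus V_{B-1},\qquad\lambda=\frac\kappa n\log|\mathcal W|,\qquad T=\lceil\lambda^{-1}\log|\mathbf E|\rceil.$$

**Proposition 7.** *As $|\mathbf E|\to\infty$ with the other parameters fixed, $U$ is a sumset of at most $\kappa BT$ sets of the form $h\cdot v(\mathcal W)$ and at most $4\ell_0A\kappa T+o(T)$ sets of the form $h\cdot v(\mathcal A)$, where $h\in F$.*

*Proof.* Choose a set $\mathcal K\subseteq\ker\sigma$ representing each element of $\pi(\ker\sigma)$ once. Let $Y$ and $Y'$ be uniform on $v(\mathcal W)$ and $v(\mathcal A)$, respectively. Call a site $c\in[0,B)$ *interior* if $2\ell_0\le c<B-2\ell_0$. Let $Y_1,\dots,Y_J$ be the following random vectors in $U$:

- the vectors $g_1^sh\cdot Y$, for $h\in\mathcal K$ and $\ell_0\le s<B-\ell_0$;
- $A$ copies of $g_1^ch\cdot Y'$, for each $h\in\mathcal K$ and each of the $4\ell_0$ sites $c$ which are not interior.

We verify (2). For $X\in U$, write $X_c$ for its component at site $c$ and $X_{<c}$ for the list of earlier components. Let $U_{\ge c}$ be the sum of the $V_s$ with $c\le s<B$. Given a subspace $Z\subseteq U$, let $Z_c$ be the projection of $Z\cap U_{\ge c}$ to $V_c$. Then $\sum_c\dim Z_c=\dim Z$. For a random vector $X$, the chain rule gives
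$$\begin{aligned}\operatorname{Ent}(X\bmod Z)&=\sum_c\operatorname{Ent}\bigl(X\bmod(Z+U_{\ge c+1})\bigm|X\bmod(Z+U_{\ge c})\bigr)\\&\ge\sum_c\operatorname{Ent}(X_c\bmod Z_c\mid X_{<c}).\end{aligned}\tag{4}$$
For the inequality, condition on $X_{<c}$, which determines $X\bmod(Z+U_{\ge c})$. Two vectors agreeing before site $c$ are congruent modulo $Z+U_{\ge c+1}$ exactly when their components at $c$ are congruent modulo $Z_c$.

For a subspace $Z'\subseteq V_c$, put
$$\phi_c(Z')=\sum_i\operatorname{Ent}\bigl((Y_i)_c\bmod Z'\bigm|(Y_i)_{<c}\bigr).$$
This function vanishes at $V_c$. It satisfies the inequality of Lemma 5 by submodularity of entropy. It is also invariant under $\ker\sigma$: for each $s$, left multiplication by an element of $\ker\sigma$ permutes the operators $g_1^sh$, $h\in\mathcal K$, up to scalars.

If $c$ is interior, every $s$ with $|s-c|\le\ell_0$ occurs in the first list. The chain rule therefore gives
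$$\phi_c(0)\ge\kappa\sum_{|j|\le\ell_0}\operatorname{Ent}(\text{site }j\text{ of }Y\mid\text{earlier sites of }Y)=\kappa\log|\mathcal W|.$$
If $c$ is not interior, then $\phi_c(0)\ge A\kappa\log|\mathcal A|\ge\kappa\log|\mathcal W|$. In both cases Lemma 5 gives $\phi_c(Z_c)\ge\lambda\operatorname{codim}Z_c$. Summing over $c$ and using (4) proves (2).

Lemma 6 now gives a sumset $X\subseteq U$ of density $e^{-o(T)}$. It has the required form, because multipliers from $\Lambda$ can be absorbed into the elements $h$. It uses at most $\kappa BT$ sets from $\mathcal W$ and $4\ell_0A\kappa T$ sets from $\mathcal A$.

To fill the rest of $U$, we use the doubling argument familiar from covering problems [6, 19]. If the complement of $X$ has density $\alpha$, then averaging over $u\in U$ gives a $u$ for which the complement of $X+\{0,u\}$ has density at most $\alpha^2$. Since $\log|U|=O(T)$, after $o(T)$ such steps the complement is empty.

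It remains to express each step in terms of $\mathcal A$. The set $v(\mathcal A)$ contains $0$ and $\delta=(1-\beta^\nu)\xi\ne0$. By irreducibility, $U$ has a basis of $nB$ vectors of the form $h\cdot\delta$. When $\mathbf E$ is large, each nonzero element of $\mathbf E$ is a sum of two elements of $\Lambda$, since the equation $x_1^\nu+x_2^\nu=c\ne0$ has $|\mathbf E|+O_\nu(|\mathbf E|^{1/2})$ solutions [16, Chapter 6]. So every $u\in U$ is a sum of at most $2nB$ vectors $h\cdot\delta$ lying in $U$. Hence $\{0,u\}$ is contained in a sum of at most $2nB$ sets $h\cdot v(\mathcal A)\subseteq U$. The doubling thus uses only $o(T)$ further sets. ∎

## The Cayley graphs

*Proof of Theorem 1.* Only the lower bound remains. Fix all the data above, including $\mathbf E$, and write
$$U=\sum_i h_i\cdot v(\mathcal W_i),\qquad\mathcal W_i\in\{\mathcal W,\mathcal A\},\tag{5}$$
as in Proposition 7.

For $w\in\mathcal W\cup\mathcal A$, the word $wg_1^B$ acts on $V$ by an operator $\tau$ that does not depend on $w$. This word has trivial image in $Q$, and the action of $F$ factors through $Q\times\mathbf Z^2$. Hence $\tau$ commutes with the action of $F$. It shifts sites by $B$, so for each $R\ge1$ we get a finite $F$-module
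$$M=V/(\tau^R-1)V=U\oplus\tau U\oplus\dots\oplus\tau^{R-1}U.$$
Let $P$ be the image of $F$ in $\mathrm{GL}(M)$. Call the image of a word in $P$ its *position*. By (b), sending $w$ to the pair consisting of $v(w)$ and its position is a homomorphism $F\to M\rtimes P$. Let $G$ be its image. Since $M$ is Abelian and $P$ is a quotient of $H$, the group $G$ lies in $\mathfrak{AV}$.

We first show that every element of $P$ is the position of an allowed word of length at most $RB+C$, where $C$ is independent of $R$. As $\tau^R$ is trivial on $M$, each element of $P$ is given by $g_1^sw$ with $0\le s<RB$ and $\sigma(w)=0$. The words of site $0$ induce a finite group of operators on $V$, which does not depend on $R$. It suffices to represent each of these operators by an allowed word. This is automatic in the undirected case. In the directed case, $g_1g_2\cdots g_d$ has site $0$ and therefore acts with finite order. So the inverse of each letter acts on $V$ as an allowed word does.

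For each term of (5), in turn, we make one circuit of the sites. We first move to the position of $h_i$, and then write
$$w_{i,0}\,g_1^B\,w_{i,1}\,g_1^B\cdots w_{i,R-1}\,g_1^B,\qquad w_{i,b}\in\mathcal W_i.$$
The positions reached along the way, at the ends of these factors, do not depend on the choices of the $w_{i,b}$. So the connecting words can be fixed in advance. The complete word $W$ has a fixed position, and in $M$ we have
$$v(W)=\text{constant}+\sum_{b=0}^{R-1}\tau^b\sum_ih_i\cdot v(w_{i,b}).$$
By (5), the choices can be made separately for each $b$ so that $v(W)$ is any prescribed element of $M$.

Appending a word $u$ of length at most $RB+C$ gives any prescribed position. It changes $v(W)$ by a vector depending only on $u$, for which we can compensate beforehand. Hence $G=M\rtimes P$, and every element of $G$ is represented by a word $Wu$.

A circuit whose words have length at most $\ell'$ takes at most $R(\ell'+2B)+C$ steps, including the initial move. So $G$ has diameter at most $R\rho+C'$, where $C'$ is independent of $R$ and
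$$\rho=\kappa T\bigl(B(\ell+2B)+4\ell_0A(3\ell+2B)\bigr)+o(T).$$
Also $|G|\ge|U|^R$, and
$$\log|U|=nB\log|\mathbf E|\ge\kappa B(T-1)\log|\mathcal W|.$$
Taking $R=\lfloor(k-C')/\rho\rfloor$ shows that $\liminf k^{-1}\log n(k)\ge\rho^{-1}\log|U|$. Letting $|\mathbf E|\to\infty$ gives
$$\liminf_{k\to\infty}\frac{\log n(k)}k\ge\frac{\log|\mathcal W|}{\ell+2B+4\ell_0A(3\ell+2B)/B}.$$
Now let $m\to\infty$. By (3), the right side tends to
$$\frac{\log|\mathcal B|}{\ell_0\,(1+12\ell_0A/B)}.$$
As $B\to\infty$, this tends to a value at least $\log\omega-\varepsilon$. Since $\varepsilon$ is arbitrary, the theorem follows. ∎

Corollary 2 is the case in which $\mathfrak V$ consists of the solvable groups of derived length at most $s-1$.

The proof also gives a routing algorithm. Once a rate below $\omega$ has been chosen, everything except $R$ is a fixed finite object, and the decompositions in (5) can be stored in a table. A route of length at most $R\rho+C'$ is then found by one lookup for each block, in time linear in $R$.

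## Nilpotent groups

For nilpotent groups the ball in the free group is no longer the right benchmark. We consider the undirected case. Let $r_i$ be the number of basic commutators of weight $i$ on $d$ generators, and put $r=r_1+\dots+r_c$. The ball of radius $k$ in the free nilpotent group of class $c$ has size of order $k^{r_1+2r_2+\dots+cr_c}$ [3].

That a finite nilpotent Cayley graph is controlled by its Abelianization is a known principle; see [1] for diameter bounds. Dougherty and Faber [9] announced optimal results for certain nilpotent groups. We know of no published version, and we make no claim of priority for the cases they had in mind.

For a finite group $G$ on $d$ generators, write its Abelianization as $\mathbf Z^d/L$. Let $\mu(G)$ be the least radius for which the $\ell^1$-balls centered at the points of $L$ cover $\mathbf R^d$.

**Theorem 8.** *Among nilpotent groups of class at most $c$, the largest undirected Cayley graph on $d$ generators with diameter at most $k$ has size $(C_{c,d}+o(1))k^r$. Here*
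$$C_{c,d}=\sup_G\frac{|G|}{\mu(G)^r}<\infty,$$
*where $G$ ranges over the finite groups of class at most $c$ with $d$ chosen generators. For every $c$ we have $C_{c,2}=2$.*

*Proof.* Let $n_1\mid\dots\mid n_d$ be the invariant factors of $\mathbf Z^d/L$. Lift corresponding generators to elements $y_1,\dots,y_d$ of $G$. These generate $G$, since $G$ is nilpotent.

The $i$th lower central factor of $G$ is generated by the basic commutators of weight $i$ in the $y_j$ [12, Chapter 11]. In that factor, the order of such a commutator divides $n_j$ whenever $y_j$ occurs in it. If $y_j$ occurs $e_j$ times, the order is therefore at most $\prod_jn_j^{e_j/i}$. The number of basic commutators with given multiplicities is symmetric in the generators. Hence
$$|G|\le(n_1\cdots n_d)^{r/d}\le\bigl((2\mu(G))^d/d!\bigr)^{r/d},$$
where the second inequality compares $\det L$ with the volume of a covering ball. So $C_{c,d}$ is finite. If $G$ has diameter at most $k$, then $\mu(G)\le k+d/2$ by [9, Proposition 4]. This gives the upper bound.

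For the lower bound, fix $G$, and let $p>c$ be a prime not dividing $|G|$. The free group $E_p$ of class $c$ and exponent $p$ has order $p^r$. Since the orders are coprime, pairing the generators of $G$ and $E_p$ gives generators of $G\times E_p$. The Abelianization of this group is $\mathbf Z^d/pL$, which has diameter at most $p\mu(G)$.

Every element of its commutator subgroup is a product of $r-d$ powers of basic commutators, with exponents less than $p|G|$. In a nilpotent group, the $j$th power of a commutator has word length $O(\sqrt j)$ [3]. So $G\times E_p$ has diameter at most $p\mu(G)+O(\sqrt p)$ and size $|G|p^r$. By the prime number theorem we may take $p\sim k/\mu(G)$, which gives the lower bound.

Finally, let $d=2$. Every basic commutator of weight at least $2$ involves $y_1$, so $|G|\le n_1^{r-1}n_2$. Since $L\subseteq n_1\mathbf Z^2$, the point $(n_1/2,n_1/2)$ shows that $n_1\le\mu(G)$. Comparing areas gives $n_1n_2\le2\mu(G)^2$. Hence $|G|\le2\mu(G)^r$. Equality holds for the group of order $2$ with both generators nontrivial, for which $\mu=1$. ∎

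## Conclusions

For each derived length at least $2$, finite solvable groups lose only a subexponential factor against the ball in the free group of their variety. The exponential rate in the degree-diameter problem for these varieties is therefore exactly the growth rate of a free solvable group. For directed graphs, restricting to metabelian groups costs nothing in the exponent. Nilpotent groups of class at least $2$ behave differently: their optimum has the Hirsch length as its exponent, which is smaller than the degree of growth of the ball.

Our argument does not determine the subexponential factor, and the values of $k$ at which the construction becomes efficient are very large. We do not know whether $|S_k|/n(k)$ is bounded by a polynomial in $k$. Nor do we know whether Theorem 1 extends to solvable varieties not of the form $\mathfrak{AV}$, such as the center-by-metabelian groups.
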